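\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Topology of the extended Masur domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The doubly incompressible measured laminations on the boundary of a
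hyperbolic $3$-manifold form an open set which extends the Masur domain.
We determine its homotopy type. For a handlebody of genus $g\geq 3$ it is
an infinite wedge of spheres of dimension $3g-4$, and for an interval
bundle over a closed surface it is a sphere. For every manifold which is
neither a handlebody nor such a bundle, the set is an open cell. We also
show that, when there is no torus in the boundary, the incompressible
laminations form an open cell.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, orientable $3$-manifold whose interior
carries a complete hyperbolic metric. Let $S$ be the union of the
components of $\partial M$ of genus at least two, which we assume to be
non-empty, and set $d=-3\chi(M)$. The space $\ML(S)$ of measured geodesic
laminations is homeomorphic to $\R^{2d}$, and the discs and annuli of $M$
single out two open cones in it. A lamination $\lambda$ is
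\emph{incompressible} if the numbers $i(\lambda,\partial E)$ are bounded
away from $0$ as $E$ ranges over the essential discs of $M$. It is
\emph{doubly incompressible} if this holds as $E$ ranges over the essential
discs and annuli. We denote these cones by $\CI(M)\supset\CD(M)$.

Their study goes back to Masur \cite{masur}. For a handlebody, he considered
the closure $\Lambda\subset\PML(S)$ of the set of meridians, which is the
limit set of the handlebody group, and the set of laminations which
intersect every element of $\Lambda$, now called the Masur domain. Otal
\cite{otal} extended this domain to compression bodies, and Lecuire
\cite{lecuire:masur} introduced $\CD(M)$ as an extension which makes sense
for any $M$. The mapping class group of $M$ acts properly discontinuously
on $\CD(M)$, the genus two handlebody being set aside
\cite[Theorem 1.3]{lecuire:proper}.

Little is known about the topology of these sets. The limit set is
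connected \cite{masur} and has measure zero \cite{kerckhoff,gadre}, and
$\CD(M)$ is open and connected \cite[\S 4]{lecuire:masur}. When $M$ is the
product of a closed surface and an interval, $\CD(M)$ is the space of
filling pairs, which Gardiner and Masur \cite{gardiner:masur} identified
with the space of non-zero quadratic differentials. For a handlebody, to
our knowledge, even the fundamental group of $\CD(M)$ was unknown. General
position is of no help, since the laminations disjoint from a single
meridian already form a set of codimension one. We prove:

\begin{theorem}\label{thm:D}
Assume that $M$ is not a genus two handlebody.
\begin{enumerate}[1)]
\item If $M$ is a handlebody of genus $g$, then $\CD(M)$ is homotopy
equivalent to a countably infinite wedge of spheres of dimension $3g-4$.
\item If $M$ is an interval bundle over a closed surface, then $\CD(M)$ is
homotopy equivalent to a sphere of dimension $d-1$.
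\item In all other cases, $\CD(M)$ is homeomorphic to $\R^{2d}$.
\end{enumerate}
\end{theorem}

The spheres correspond to the ways of writing $M$ as an interval bundle,
and we find them through hyperbolic geometry. Let $\CG^*(M)$ be the space of
non-Fuchsian geometrically finite metrics without rank one cusps on the
interior of $M$, and let $b$ be the map which sends such a metric to the
bending lamination of its convex core. The image of $b$ was determined by
Bonahon--Otal \cite{bonahon:otal} and Lecuire \cite{lecuire:plissage}. Its
injectivity was proved by Dular--Schlenker \cite{dular:schlenker} and, in
the presence of cusps, by Dular \cite{dular}. This image is much smaller
than $\CD(M)$. In particular it omits the laminations with a closed leaf of
weight at least $\pi$, which again form a set of codimension one.
Theorem~\ref{thm:D} is deduced from the following.

\begin{theorem}\label{thm:b}
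If $M$ is not a genus two handlebody, then $b:\CG^*(M)\to\CD(M)$ is a
homotopy equivalence.
\end{theorem}

The spheres disappear if the condition on annuli is dropped. The
laminations of $\CI(M)\setminus\CD(M)$ are not bending laminations for any
choice of weights, so a different argument is needed. It relies on
Schlenker's description \cite{schlenker} of hyperbolic metrics with smooth
convex boundary.

\begin{theorem}\label{thm:I}
If $\partial M$ contains no torus, then $\CI(M)$ is homeomorphic to
$\R^{2d}$.
\end{theorem}

For handlebodies, these results can be read in the sphere $\PML(S)$.

\begin{cor}\label{cor}
Let $M$ be a handlebody of genus $g\geq2$.
\begin{enumerate}[1)]
\item The inclusion of the Masur domain in $\PML(S)\setminus\Lambda$ is
null-homotopic.
\item The projective laminations which are not incompressible form a
continuum with the \v{C}ech cohomology of a point.
\item For $g\geq 3$, the projective laminations which are not doubly
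incompressible form a continuum whose reduced \v{C}ech cohomology is
concentrated in degree $3g-4$, where it is free abelian of infinite rank.
\end{enumerate}
\end{cor}

We do not determine the homotopy type of the Masur domain itself, nor that
of $\CD(M)$ for the genus two handlebody.

Section~2 fixes the notation and states the results that we import. In
Section~3 we study what happens to meridians when the weights of closed
leaves are lowered to $\pi$. Section~4 contains the proofs of
Theorems~\ref{thm:b} and~\ref{thm:D}, and Section~5 those of
Theorem~\ref{thm:I} and Corollary~\ref{cor}.

\section{Definitions}

\subsection{Measured laminations}\label{sec:ML}

We refer to \cite{penner:harer} for the following facts. The space $\ML(S)$
is the product of the corresponding spaces for the components of $S$, and
it contains the zero lamination. Its topology is defined by the functions
$i(\cdot,\gamma)$, where $\gamma$ is a simple closed curve. A sequence on
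which each of these functions is bounded has a converging subsequence.
Weighted multi-curves are dense, and $i$ extends continuously to
$\ML(S)\times\ML(S)$. When $i(\lambda,\mu)=0$, the sum $\lambda+\mu$ is a
measured lamination, and
$i(\lambda+\mu,\cdot)=i(\lambda,\cdot)+i(\mu,\cdot)$.

A pants decomposition of $S$ has $d$ curves $P_1,\dots,P_d$. To each of
them, the Dehn--Thurston coordinates associate an intersection number
$m_j\geq0$ and a twist $t_j\in\R$, where $(0,t_j)$ is identified with
$(0,-t_j)$. We replace $t_j+\sqrt{-1}\,m_j$ by the complex number $z_j$
with the same modulus and twice the argument. This gives a homeomorphism
\[
(z_1,\dots,z_d):\ML(S)\longrightarrow\C^d
\]
which commutes with scaling. The curve $P_j$ is a leaf of $\lambda$ with
weight $w>0$ if and only if $z_j(\lambda)=w$, and changing this weight does
not affect the other coordinates.

A closed leaf is \emph{heavy} if its weight is at least $\pi$. As in
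\cite{lecuire:proper}, $c(\lambda)$ denotes the lamination obtained from
$\lambda$ by giving the weight $\pi$ to each heavy leaf. Let $Q(\lambda)$ be
the set of laminations obtained from $\lambda$ by lowering the weights of
its heavy leaves to arbitrary values which remain at least $\pi$. It is a
compact set which contains $\lambda$ and $c(\lambda)$.

We will also use the following parametrization of the Teichm\"uller space
$\CT(S)$. We write $\ell_X(\gamma)$ for the length of the geodesic homotopic
to $\gamma$ in the hyperbolic metric $X$.

\begin{theorem}[Wolf]\label{thm:wolf}
There is a homeomorphism $X:\ML(S)\to\CT(S)$ such that, for every closed
curve $\gamma$:
\begin{enumerate}[1)]
\item $i(\mu,\gamma)\leq\ell_{X(\mu)}(\gamma)$ for every $\mu\in\ML(S)$;
\item if $\mu_n\to\mu$ and $t_n\to\infty$, then
$\ell_{X(t_n\mu_n)}(\gamma)/t_n\to i(\mu,\gamma)$.
\end{enumerate}
\end{theorem}

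Here $X(\mu)$ is the target of the harmonic map, from a fixed Riemann
surface, whose Hopf differential $\Phi$ is such that $4\Phi$ has vertical
foliation $\mu$. See \cite[Theorem 3.1 and \S 4]{wolf} and
\cite{hubbard:masur}. The passage from simple curves to all closed curves
in 2) follows from \cite{bonahon:currents}.

\subsection{Discs and annuli}

A properly embedded disc is \emph{essential} if its boundary is not
null-homotopic in $\partial M$. This boundary is then a \emph{meridian}. A
properly embedded annulus is \emph{essential} if it is incompressible and
not parallel to the boundary. In $i(\lambda,\partial E)$, a curve lying on a
torus counts for $0$. We set
\[
s(\lambda)=\inf\{i(\lambda,m)\ :\ m\text{ is a meridian}\},
\]
with $s=\infty$ if there is no meridian. Thus $\CI(M)=\{s>0\}$. The set
$\CD(M)$ is open by \cite[Lemma 4.1]{lecuire:masur}. We will go from the
image of the bending map to $\CD(M)$ through the set
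\[
\CU(M)=\{\lambda\in\CD(M)\ :\ s(\lambda)>2\pi\}.
\]

\subsection{Hyperbolic $3$-manifolds}

Let $\CG(M)$ be the space of isotopy classes of geometrically finite
hyperbolic metrics without rank one cusps on the interior of $M$. By the
Ahlfors--Bers theory, the conformal structure at infinity identifies
$\CG(M)$ with $\CT(S)\cong\R^{2d}$, see \cite[\S 5.3]{matsuzaki:taniguchi}.
A metric is \emph{Fuchsian} if its convex core has dimension two. We denote
the set of Fuchsian metrics by $\CF(M)$, so that
$\CG^*(M)=\CG(M)\setminus\CF(M)$.

The bending lamination of the convex core defines a continuous map
$b:\CG(M)\to\ML(S)$, see \cite{kamishima:tan,keen:series}. At a Fuchsian
metric, its value is the boundary of the convex core, with weight $\pi$.
The next statement combines the description of the image of $b$
\cite{bonahon:otal,lecuire:plissage}, its injectivity
\cite{dular:schlenker,dular} and the invariance of domain.

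\begin{theorem}\label{thm:bending}
The map $b$ is a homeomorphism from $\CG^*(M)$ to an open subset $\CB(M)$ of
$\ML(S)$. A lamination $\lambda$ lies in $\CB(M)$ if and only if it is
doubly incompressible, has no heavy leaf, and satisfies $i(\lambda,m)>2\pi$
for every meridian $m$.
\end{theorem}

If $\lambda\in\CB(M)$, then $a\lambda\in\CB(M)$ for some $a<1$, so that
$s(\lambda)>2\pi$. Hence $\CB(M)$ is exactly the set of elements of $\CU(M)$
without heavy leaves.

The last result that we need is a special case of the properness of the
bending map \cite[Theorem 1.2]{lecuire:proper}.

\begin{theorem}[Lecuire]\label{thm:proper}
Let $\sigma_n\in\CG^*(M)$ be such that $b(\sigma_n)$ converges to a
lamination $\mu$ with $c(\mu)\in\CU(M)$. Then, along a subsequence and after
conjugation, the holonomy representations of the $\sigma_n$ converge to
that of a non-Fuchsian geometrically finite metric, which may have rank one
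cusps.
\end{theorem}

\section{Lowering the weights}

In this section and the next one, $M$ is not a genus two handlebody. As an
infimum of continuous functions, $s$ is upper semi-continuous. We need to
control it in the other direction, including near laminations with heavy
leaves.

\begin{prop}\label{prop:open}
The set $\CU(M)$ is open, and $Q(\lambda)\subset\CU(M)$ for every
$\lambda\in\CU(M)$.
\end{prop}

\subsection{Meridians crossing heavy leaves}

The second assertion is a quantitative form of an observation of Lecuire
\cite[proof of Lemma 3.5]{lecuire:masur}.

\begin{lemma}\label{lem:clip}
If $\lambda\in\CU(M)$, then $Q(\lambda)\subset\CU(M)$.
\end{lemma}

\begin{proof}
Every element of $Q(\lambda)$ is at least $c(\lambda)$, which is at least a
positive multiple of $\lambda$. So $Q(\lambda)\subset\CD(M)$, and it is
enough to prove that $s(c(\lambda))>2\pi$. Choose $\eta>0$ such that
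$i(\lambda,\partial E)\geq\eta$ for every essential disc or annulus $E$.

Let $m$ be a geodesic meridian, bounding a disc $D$. Let $k$ be the number
of points where $m$ crosses a heavy leaf, and let $r$ be its intersection
number with the rest of $\lambda$, so that $i(c(\lambda),m)=k\pi+r$. Let $A$
be a union of annular neighborhoods of the heavy leaves met by $m$, thin
enough to miss the other leaves. We will prove that
\begin{equation}\label{eq:clip}
i(c(\lambda),m)\geq
\min\Big\{s(\lambda),\ \pi+\frac{s(\lambda)}2,\ 2\pi+\frac\eta2,\ 3\pi\Big\}.
\end{equation}
This is clear if $k=0$ or $k\geq 3$.

If $k=1$, the boundary $m'$ of a regular neighborhood of $m\cup A$ in $S$
bounds a band sum of two copies of $D$. It is essential in $S$ since it cuts
off a one-holed torus, so it is a meridian. It runs twice along
$m\setminus A$ and otherwise along $\partial A$. Therefore
$s(\lambda)\leq i(\lambda,m')\leq 2r$, which gives \eqref{eq:clip}.

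Assume that $k=2$, and suppose for a contradiction that $2r<\eta$. View $D$
as a rectangle whose vertical sides are the two arcs of $m\cap A$. A regular
neighborhood $W$ of $D\cup A$ in $M$ is then an interval bundle over a
surface of Euler characteristic $-1$, made of one or two annuli and a band.
In particular $W$ is a genus two handlebody. Its frontier in $M$ consists of
one or two vertical annuli. Their boundary curves are those of a regular
neighborhood $R$ of $m\cup A$ in $S$, and their total intersection number
with $\lambda$ is at most $2r$. So none of these annuli is essential, and
none of these curves is a meridian.

If one of the annuli were compressible, then by Dehn's lemma both of its
boundary curves would bound discs in $S$, necessarily outside $R$. If the
frontier is connected, this makes a component of $S$ a torus, because
$\chi(R)=-2$. If the frontier has two components, each of the four curves of
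$\partial R$ passes through two of the eight corners at the two crossings,
and we get a geodesic bigon. Both cases are impossible.

Each frontier annulus is therefore parallel to the boundary: it cuts off a
solid torus which meets $\partial M$ in an annulus. This solid torus does
not contain $W$, since $m$ and a heavy leaf cross essentially. It follows
that $M$ is homeomorphic to $W$, which we have excluded.
\end{proof}

\subsection{The bending along a meridian}

The condition $i(\lambda,m)>2\pi$ comes from the Gauss--Bonnet formula, see
\cite{bonahon:otal}. By keeping the area term, we make it uniform near a
non-Fuchsian group.

\begin{lemma}\label{lem:gauss}
Let $\sigma_n\in\CG^*(M)$ be metrics whose bending laminations are weighted
multi-curves. Assume that their holonomies $\rho_n$ converge to the holonomy
$\rho$ of a non-Fuchsian geometrically finite metric. Then there is $r>0$
such that $s(b(\sigma_n))\geq 2\pi\cosh r$ for $n$ large.
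\end{lemma}

\begin{proof}
Let $C_n$ and $C$ be the convex hulls in $\Hp^3$ of the limit sets of
$\rho_n$ and $\rho$. Pick a point $o$ in the interior of $C$, and generators
$g_1,\dots,g_p$ of $\pi_1(M)$. The segments $[o,\rho(g_j)o]$ lie in the
interior of $C$, hence in the interior of the convex hull of finitely many
fixed points of loxodromic elements. These fixed points vary continuously
with the representation. So there is $r>0$ such that, for $n$ large, the
$r$-neighborhoods of the segments $[o,\rho_n(g_j)o]$ lie in $C_n$. The union
$G_n$ of the translates of these segments under $\rho_n$ is connected, lies
at distance at least $r$ from $\partial C_n$, and accumulates on the whole
limit set.

Represent a meridian $m$ by a geodesic on the boundary of the convex core of
$\sigma_n$. It lifts to a simple closed polygon
$\tilde m\subset\partial C_n$. The exterior angle at each vertex is at most
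the bending angle, so the sum of the exterior angles is at most
$i(b(\sigma_n),m)$.

The union of $\partial C_n$ and the limit set is a sphere. Since $\tilde m$
is essential in $\partial C_n$, there are limit points on both sides of
$\tilde m$ in this sphere. Choose one on each side. Join points of $G_n$
close to them by a path in $G_n$, and close this path up near the sphere at
infinity. The resulting loop links $\tilde m$ once, and its part outside
$G_n$ can be made to avoid any given compact set. So $\tilde m$ is not
null-homotopic in $\Hp^3\setminus G_n$.

Now cone $\tilde m$ off from one of its vertices. We may assume that the
triangles so obtained are non-degenerate, by moving the vertices slightly
and passing to the limit at the end. Glued together, they form a hyperbolic
disc $P$ with piecewise geodesic boundary and a $1$-Lipschitz map
$P\to\Hp^3$ which spans $\tilde m$. The image of this map meets $G_n$, so
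some point of $P$ lies at distance at least $r$ from $\partial P$. Since $P$
is simply connected, it contains an embedded hyperbolic disc of radius $r$.
The interior angles of $P$ are at least those of $\tilde m$, and the
Gauss--Bonnet formula gives
\[
i(b(\sigma_n),m)\geq 2\pi+\operatorname{Area}(P)\geq 2\pi\cosh r.\qedhere
\]
\end{proof}

\subsection{Boxes}

We now describe convenient neighborhoods of $Q(\lambda)$. They are bounded
analogues of the neighborhoods which define the tubular topology of
\cite{lecuire:proper}.

Let $\lambda\in\CU(M)$. Choose a pants decomposition which contains the
heavy leaves of $\lambda$, and use the coordinates of \S\ref{sec:ML}. Then
$Q(\lambda)=\prod_j J_j$, where $J_j$ is the real segment
$[\pi,z_j(\lambda)]$ if $P_j$ is a heavy leaf and is the point
$z_j(\lambda)$ otherwise. Let $V_\eps$ be the product of the open
$\eps$-neighborhoods of the $J_j$ in $\C$. We call $V_\eps$ a \emph{box
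around $\lambda$} if it lies in $\CD(M)$ and if every heavy leaf of an
element of $V_\eps$ is a heavy leaf of $\lambda$. For a box $V$, we denote by
$V^\circ$ the set of its elements without heavy leaves.

\begin{lemma}\label{lem:box}
The set $V_\eps$ is a box for all small $\eps$. Moreover, for any box $V$:
\begin{enumerate}[1)]
\item $V$ and $V^\circ$ are contractible, and $V^\circ$ is dense in $V$;
\item $Q(\mu)\subset V$ for every $\mu\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $Q(\lambda)$ lies in the open set $\CD(M)$, so
$V_\eps\subset\CD(M)$ for small $\eps$. Suppose that $\mu_n\in V_{1/n}$ has a
heavy leaf $\gamma_n$ which is not a heavy leaf of $\lambda$. We may assume
that $\mu_n$ converges to some $\mu\in Q(\lambda)$. Since
$\pi\, i(\gamma_n,\cdot)\leq i(\mu_n,\cdot)$, only finitely many curves
$\gamma_n$ occur, and we may assume that $\gamma_n=\gamma$ is constant. Then
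$\mu_n=\pi\gamma+\mu_n'$ with $i(\gamma,\mu'_n)=0$. In the limit, $\gamma$ is
a heavy leaf of $\mu$, hence of $\lambda$, a contradiction.

A box $V=V_\eps$ is convex. We obtain $V^\circ$ by removing the ray
$[\pi,\infty)$ from each factor which corresponds to a heavy leaf of
$\lambda$. What remains of such a factor is dense in it, and is star-shaped
about $\pi-\eps/2$. This proves 1). To go from $\mu\in V$ to an element of
$Q(\mu)$, we move some of the coordinates in these same factors towards
$\pi$ along the real axis. The factors are convex and contain $\pi$, which
proves 2).
\end{proof}

\subsection{Proof of openness}

\begin{proof}[Proof of Proposition \ref{prop:open}]
By Lemma~\ref{lem:clip}, only openness remains to be proved. Let
$\lambda\in\CU(M)$. We first show that $V_\eps^\circ\subset\CB(M)$ for small
$\eps$.

For $a<1$ close to $1$, the lamination $a\,c(\lambda)$ lies in
$V_\eps^\circ$, and it lies in $\CB(M)$ by Lemma~\ref{lem:clip}. Suppose that
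$V_\eps^\circ\not\subset\CB(M)$. Since $V_\eps^\circ$ is connected, it
contains a point $\mu$ of the frontier of the open set $\CB(M)$. This
lamination is doubly incompressible and has no heavy leaf. By
Theorem~\ref{thm:bending}, there is a meridian $m$ with $i(\mu,m)\leq2\pi$.
Close to $\mu$ we can find a weighted multi-curve
$\nu\in V_\eps\cap\CB(M)$ with $i(\nu,m)<2\pi+\eps$.

If this happens for arbitrarily small $\eps$, we get metrics
$\sigma_n\in\CG^*(M)$ whose bending laminations are weighted multi-curves,
converge to a point of $Q(\lambda)$, and satisfy $s(b(\sigma_n))\to2\pi$.
Since $c(\lambda)\in\CU(M)$, Theorem~\ref{thm:proper} applies, and its
conclusion contradicts Lemma~\ref{lem:gauss}.

So $V_\eps^\circ\subset\CB(M)$ for small $\eps$. By density, $s\geq2\pi$ on
the neighborhood $V_\eps$ of $\lambda$. Finally, choose $a<1$ such that
$a\lambda\in\CU(M)$, and apply this conclusion to $a\lambda$. We find that
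$s\geq 2\pi/a>2\pi$ near $\lambda$.
\end{proof}

\section{The homotopy type of $\CD(M)$}

\subsection{Removing the heavy leaves}

Near a lamination with a leaf of weight greater than $\pi$, the set $\CB(M)$
is disconnected. So we cannot compare $\CB(M)$ and $\CU(M)$ on small open
sets. We compare them on boxes instead, with the following criterion
\cite[Theorem 6]{mccord}.

\begin{theorem}[McCord]\label{thm:mccord}
Let $p:E\to B$ be continuous, and let $\mathcal V$ be an open cover of $B$
such that the intersection of any two members of $\mathcal V$ is a union of
members of $\mathcal V$. If $p:p^{-1}(V)\to V$ is a weak homotopy equivalence
for every $V\in\mathcal V$, then $p$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Let $\mathcal V$ be the family of all boxes contained in $\CU(M)$. By
Proposition~\ref{prop:open}, it covers $\CU(M)$. If $\mu$ lies in two members
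$V$ and $V'$ of $\mathcal V$, then $Q(\mu)\subset V\cap V'$ by
Lemma~\ref{lem:box}, so $V\cap V'$ contains a box around $\mu$. For
$V\in\mathcal V$, we have $V\cap\CB(M)=V^\circ$, and both $V$ and $V^\circ$
are contractible. By Theorem~\ref{thm:mccord}, the inclusion
$\CB(M)\to\CU(M)$ is a weak homotopy equivalence.

The cone $\CD(M)$ is the increasing union of the open sets $t^{-1}\CU(M)$,
for $t\geq1$. So any compact subset of $\CD(M)$ is carried into $\CU(M)$ by a
large dilation. Since dilations by factors $t\geq 1$ send $\CU(M)$ into
itself, the inclusion $\CU(M)\to\CD(M)$ is a weak homotopy equivalence too.

All these sets are manifolds, so the inclusion $\CB(M)\to\CD(M)$ is a
homotopy equivalence. We conclude with Theorem~\ref{thm:bending}.
\end{proof}

\subsection{The Fuchsian locus}

It remains to describe what has been removed from $\CG(M)$.

\begin{lemma}\label{lem:fuchsian}
The set $\CF(M)$ is a properly embedded smooth submanifold of $\CG(M)$ whose
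components are cells of dimension $d$. It has countably infinitely many
components if $M$ is a handlebody, it has one if $M$ is an interval bundle
over a closed surface, and it is empty otherwise.
\end{lemma}

\begin{proof}
If $\sigma\in\CF(M)$, its convex core is a compact totally geodesic surface
$F$, possibly non-orientable, and $M$ is an interval bundle over $F$. It is a
handlebody when $\partial F\neq\emptyset$. Conversely, an orientable interval
bundle over a compact surface of negative Euler characteristic carries
Fuchsian metrics.

The reflection in $F$ is an orientation-reversing involution $\iota_\sigma$
of $M$ which is homotopic to the identity. Let $\iota$ be such an involution.
It acts anti-holomorphically on $\CG(M)\cong\CT(S)$. Its fixed point set
$\operatorname{Fix}(\iota)$ is the Teichm\"uller space of the quotient
$S/\iota$, a properly embedded cell of dimension $d$.

Let $\sigma'\in\operatorname{Fix}(\iota)$. Then $\iota$ is isotopic to an
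isometry of $\sigma'$. This isometry is homotopic to the identity, so it has
a lift to $\Hp^3$ which commutes with the holonomy group, and which therefore
fixes the limit set pointwise. This lift reverses the orientation, so it is
the reflection in a plane. Hence $\sigma'$ is Fuchsian and $\iota_{\sigma'}$
is isotopic to $\iota$.

Thus $\CF(M)$ is the disjoint union of the cells
$\operatorname{Fix}(\iota)$, indexed by the classes of these involutions in
the extended mapping class group of $S$. This group is countable and acts
properly discontinuously on $\CT(S)$, so the union is countable and locally
finite.

If $F$ is closed, the product of two of these involutions preserves the
orientation and is homotopic to the identity. It is then isotopic to the
identity by \cite[Theorem 7.1]{waldhausen}, and there is a single cell. If
$\partial F\neq\emptyset$, an essential arc of $F$ gives an essential disc
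which is invariant under $\iota$. Let $T$ be the twist along this disc. Then
$\iota T\iota=T^{-1}$, and the involutions $T^k\iota T^{-k}=T^{2k}\iota$,
$k\in\Z$, give infinitely many cells.
\end{proof}

\begin{lemma}\label{lem:cone}
A contractible open subset of $\ML(S)$ which is invariant under scaling is
homeomorphic to $\R^{2d}$.
\end{lemma}

\begin{proof}
If it contains $0$, it is the whole space. Otherwise it is the product of
$\R$ and a contractible open subset of $\Sph^{2d-1}$. Since $2d\geq6$, such a
product is homeomorphic to $\R^{2d}$ by a theorem of Stallings
\cite{stallings}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem~\ref{thm:b}, $\CD(M)$ is homotopy equivalent to the complement
$\CG^*(M)$ of $\CF(M)$ in the cell $\CG(M)$. Since $\CF(M)$ has codimension
$d\geq3$, this complement is simply connected. The Thom isomorphism gives
\[
\tilde H_{k}(\CG^*(M))\cong H_{k+1}(\CG(M),\CG^*(M))\cong H_{k+1-d}(\CF(M)).
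\]
This group is zero for $k\neq d-1$. For $k=d-1$ it is free, with a basis
made of one small linking sphere for each component of $\CF(M)$. By
Whitehead's theorem, $\CG^*(M)$ is homotopy equivalent to the wedge of these
spheres. The theorem now follows from Lemmas~\ref{lem:fuchsian}
and~\ref{lem:cone}.
\end{proof}

\section{Incompressible laminations}

From now on $\partial M$ contains no torus, so that the metrics in $\CG(M)$
are convex cocompact. The genus two handlebody is allowed again. We say that
a closed curve on $S$, not necessarily simple, is \emph{compressible} if it
is null-homotopic in $M$ but not in $S$.

\subsection{Short compressible curves}

The first lemma is the classical argument behind Maskit's planarity theorem
\cite{maskit}.

\begin{lemma}\label{lem:systole}
For any hyperbolic metric on $S$, a shortest compressible closed geodesic is
a meridian. Consequently $s(\lambda)\leq i(\lambda,\gamma)$ for every
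$\lambda\in\ML(S)$ and every compressible curve $\gamma$.
\end{lemma}

\begin{proof}
Let $\tilde M$ be the universal cover of $M$. A shortest compressible
geodesic lifts to a shortest closed geodesic of $\partial\tilde M$, whose
components are planar surfaces. This lift is simple, since a double point
would cut off a shorter essential loop. If two lifts crossed, they would
cross at least twice by planarity. The shorter arc of each between two
crossings would then form an essential loop with corners, homotopic to a
strictly shorter geodesic. So distinct lifts are disjoint. Since $\pi_1(M)$
is torsion free, the geodesic is simple, and it is a meridian by Dehn's
lemma.

Applying this to the metric $X(t\lambda)$ of Theorem~\ref{thm:wolf}, we get
a meridian $m$ such that
\[
t\,s(\lambda)\leq i(t\lambda,m)\leq\ell_{X(t\lambda)}(m)
\leq\ell_{X(t\lambda)}(\gamma).
\]
Divide by $t$ and let $t$ tend to $\infty$.
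\end{proof}

A leaf of a geodesic lamination on $S$ is \emph{homoclinic} if its lift to
$\partial\tilde M$ contains arbitrarily long segments whose endpoints remain
at bounded distance in $\tilde M$. Casson's criterion, in the form proved by
Lecuire, states that every Hausdorff limit of meridians contains a
homoclinic leaf, see \cite[Theorem B.1]{lecuire:plissage} and
\cite[\S 7]{biringer:lecuire}. The way in which we close up such a leaf below
is taken from \cite{klo}.

\begin{lemma}\label{lem:Iopen}
If $\lambda_n\to\lambda$ and $s(\lambda_n)\to0$, then $s(\lambda)=0$. Hence
$\CI(M)$ is open, and $s$ is bounded away from $0$ on its compact subsets.
\end{lemma}

\begin{proof}
Choose meridians $m_n$ with $i(\lambda_n,m_n)\to0$. A Hausdorff limit of a
subsequence does not cross $\lambda$, and it contains a homoclinic leaf $h$.
If $h$ is closed, it is a meridian and $s(\lambda)=0$. So we assume that $h$
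is not closed.

After translating by $\pi_1(M)$ and extracting a subsequence, we have
segments $a_k$ in lifts of $h$, with lengths tending to $\infty$, whose
endpoints $p_k$ and $q_k$ converge in $\partial\tilde M$. If one of the two
limits lies on a lift of a closed leaf of $\lambda$, we may assume that it is
approached from one side of this leaf. Then the lengths and the transverse
measures of the geodesic arcs $[p_j,p_k]$ and $[q_j,q_k]$ tend to $0$ as
$j,k\to\infty$.

These two arcs, together with $a_j$ and $a_k$, form a loop in
$\partial\tilde M$. It is essential as soon as $a_k$ is longer than the three
other sides put together. Its projection is then a compressible curve. Since
$h$ does not cross $\lambda$, we obtain in this way compressible curves whose
intersection numbers with $\lambda$ are arbitrarily small. We conclude with
Lemma~\ref{lem:systole}.
\end{proof}

\subsection{Surfaces of constant curvature}

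Fix $\kappa>0$ and let $\sigma\in\CG(M)$. By a theorem of Labourie
\cite{labourie}, each end of $\sigma$ contains a unique closed convex surface
of constant curvature $-\kappa^2/(1+\kappa^2)$. The third fundamental form
of these surfaces has curvature $-\kappa^2$. Multiplying it by $\kappa^2$, we
get a point $h_\kappa(\sigma)$ of $\CT(S)$.

\begin{theorem}\label{thm:K}
\
\begin{enumerate}[1)]
\item The map $h_\kappa$ is a homeomorphism from $\CG(M)$ to the set of
hyperbolic metrics on $S$ for which every compressible closed geodesic is
longer than $2\pi\kappa$.
\item For every $\sigma\in\CG(M)$ and every closed curve $\gamma$, we have
$\kappa\, i(b(\sigma),\gamma)\leq\ell_{h_\kappa(\sigma)}(\gamma)$.
\end{enumerate}
\end{theorem}

The first part is a consequence of \cite[Theorem 0.2]{schlenker}, see
\cite[\S 2.2]{dular:schlenker}. The second is established in
\cite[\S 2.4]{dular:schlenker} from the work of Belraouti \cite{belraouti}.
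Dular and Schlenker use the maps $h_\kappa$ to approximate $b$ by
homeomorphisms on compact subsets of $\CG(M)$. We will use their inverses.
The resulting metrics may leave every compact subset of $\CG(M)$ as
$\kappa\to\infty$, but the second part still controls their bending.

\subsection{Proof of contractibility}

\begin{proof}[Proof of Theorem \ref{thm:I}]
We may assume that $M$ has a meridian, since otherwise $\CI(M)=\ML(S)$. The
non-Fuchsian metrics are dense in $\CG(M)$, so Theorem~\ref{thm:bending}
gives $s\geq2\pi$ on $b(\CG(M))$. In particular $b$ maps the contractible
space $\CG(M)$ into $\CI(M)$. We will show that every continuous map
$f:\Sph^k\to\CI(M)$, $k\geq 0$, is homotopic in $\CI(M)$ to a map which
factors through $b$. The open set $\CI(M)$ is then contractible, and
Lemma~\ref{lem:cone} completes the proof.

By Lemma~\ref{lem:Iopen}, after a dilation we may assume that
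$s(f(x))>2\pi$ for all $x$. By Theorem~\ref{thm:wolf}, every meridian is
longer than $2\pi\kappa$ in the metric $X(\kappa f(x))$. By
Lemma~\ref{lem:systole}, so is every compressible closed geodesic. Thanks to
Theorem~\ref{thm:K}, we can define a continuous map
$f_\kappa:\Sph^k\to\CI(M)$ by
\[
f_\kappa(x)=b\Big(h_\kappa^{-1}\big(X(\kappa f(x))\big)\Big),
\]
and it satisfies, for every simple closed curve $\gamma$,
\begin{equation}\label{eq:dom}
i(f_\kappa(x),\gamma)\leq\frac1\kappa\,\ell_{X(\kappa f(x))}(\gamma).
\end{equation}

Let $Z$ be the set of pairs $(x,\nu)\in\Sph^k\times\ML(S)$ such that
$s(\nu)\geq2\pi$ and $i(\nu,\gamma)\leq i(f(x),\gamma)$ for every simple
closed curve $\gamma$. This set is compact. Consider sequences
$\kappa_n\to\infty$ and $x_n\to x$. By Theorem~\ref{thm:wolf}, the right hand
side of \eqref{eq:dom} tends to $i(f(x),\gamma)$. So a subsequence of
$f_{\kappa_n}(x_n)$ converges to some $\nu$, and $(x,\nu)\in Z$ because the
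set $\{s\geq2\pi\}$ is closed. It follows that any neighborhood of $Z$
contains the graph of $f_\kappa$ for $\kappa$ large.

For $(x,\nu)\in Z$, the density of weighted multi-curves gives
$i(\nu,f(x))\leq i(f(x),f(x))=0$. Therefore
\[
H(x,\nu,t)=(1-t)\,\nu+t\,f(x)
\]
is a measured lamination. Its intersection numbers depend continuously on
$(x,\nu,t)$, so $H$ is continuous on $Z\times[0,1]$. It takes its values in
$\{s\geq2\pi\}\subset\CI(M)$. We also set $H(x,\nu,0)=\nu$ and
$H(x,\nu,1)=f(x)$ for all $(x,\nu)\in\Sph^k\times\ML(S)$. Since
$\ML(S)\cong\R^{2d}$, Tietze's theorem extends $H$ to a continuous map
\[
H:\Sph^k\times\ML(S)\times[0,1]\longrightarrow\ML(S).
\]
Because $\CI(M)$ is open, the pairs $(x,\nu)$ such that
$H(x,\nu,t)\in\CI(M)$ for all $t$ form a neighborhood of $Z$. For $\kappa$
large, this neighborhood contains the graph of $f_\kappa$. Then
$(x,t)\mapsto H(x,f_\kappa(x),t)$ is a homotopy from $f_\kappa$ to $f$ in
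$\CI(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $P\CI$ and $P\CD$ be the images of $\CI(M)$ and $\CD(M)$ in
$\PML(S)\cong\Sph^{6g-7}$. They have the same homotopy types as these cones.
The set $P\CI$ is open and contains no meridian, so it is disjoint from
$\Lambda$. If $i(\lambda,m_n)\to0$ for some meridians $m_n$, then $\lambda$
has zero intersection number with any projective limit of the $m_n$. So
$P\CI$ contains the Masur domain. Since $P\CI$ is contractible, this
proves 1).

By Alexander duality, the reduced \v{C}ech cohomology in degree $k$ of the
complement of $P\CI$, respectively $P\CD$, is the reduced homology in degree
$6g-8-k$ of $P\CI$, respectively $P\CD$. Parts 2) and 3) now follow from
Theorems~\ref{thm:I} and~\ref{thm:D}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{belraouti} M.~Belraouti, \emph{Asymptotic behavior of Cauchy
hypersurfaces in constant curvature space-times}, Geom. Dedicata
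\textbf{190} (2017).

\bibitem{biringer:lecuire} I.~Biringer and C.~Lecuire, \emph{Homoclinic
leaves, Hausdorff limits and homeomorphisms}, arXiv:2310.18412.

\bibitem{bonahon:currents} F.~Bonahon, \emph{The geometry of Teichm\"uller
space via geodesic currents}, Invent. Math. \textbf{92} (1988).

\bibitem{bonahon:otal} F.~Bonahon and J.-P.~Otal, \emph{Laminations
mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann.
of Math. \textbf{160} (2004).

\bibitem{dular} B.~Dular, \emph{Bending parameterization of geometrically
finite hyperbolic manifolds}, arXiv:2609.29450.

\bibitem{dular:schlenker} B.~Dular and J.-M.~Schlenker, \emph{Convex
co-compact hyperbolic manifolds are determined by their pleating
lamination}, arXiv:2403.10090.

\bibitem{gadre} V.~Gadre, \emph{The limit set of the handlebody set has
measure zero}, arXiv:1105.2980.

\bibitem{gardiner:masur} F.~Gardiner and H.~Masur, \emph{Extremal length
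geometry of Teichm\"uller space}, Complex Variables Theory Appl.
\textbf{16} (1991).

\bibitem{hubbard:masur} J.~Hubbard and H.~Masur, \emph{Quadratic
differentials and foliations}, Acta Math. \textbf{142} (1979).

\bibitem{kamishima:tan} Y.~Kamishima and S.~P.~Tan, \emph{Deformation spaces
on geometric structures}, in Aspects of low-dimensional manifolds, Adv. Stud.
Pure Math. \textbf{20}, 1992.

\bibitem{keen:series} L.~Keen and C.~Series, \emph{Continuity of convex hull
boundaries}, Pacific J. Math. \textbf{168} (1995).

\bibitem{kerckhoff} S.~Kerckhoff, \emph{The measure of the limit set of the
handlebody group}, Topology \textbf{29} (1990).

\bibitem{klo} I.~Kim, C.~Lecuire and K.~Ohshika, \emph{Convergence of freely
decomposable Kleinian groups}, Invent. Math. \textbf{204} (2016).

\bibitem{labourie} F.~Labourie, \emph{Probl\`eme de Minkowski et surfaces \`a
courbure constante dans les vari\'et\'es hyperboliques}, Bull. Soc. Math.
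France \textbf{119} (1991).

\bibitem{lecuire:plissage} C.~Lecuire, \emph{Plissage des vari\'et\'es
hyperboliques de dimension 3}, Invent. Math. \textbf{164} (2006).

\bibitem{lecuire:masur} C.~Lecuire, \emph{An extension of the Masur domain},
in Spaces of Kleinian groups, London Math. Soc. Lecture Note Ser.
\textbf{329}, 2006; arXiv:1901.03503.

\bibitem{lecuire:proper} C.~Lecuire, \emph{Properness of the bending map},
arXiv preprint, 2025.

\bibitem{maskit} B.~Maskit, \emph{A theorem on planar covering surfaces with
applications to 3-manifolds}, Ann. of Math. \textbf{81} (1965).

\bibitem{masur} H.~Masur, \emph{Measured foliations and handlebodies},
Ergodic Theory Dynam. Systems \textbf{6} (1986).

\bibitem{matsuzaki:taniguchi} K.~Matsuzaki and M.~Taniguchi,
\emph{Hyperbolic manifolds and Kleinian groups}, Oxford University Press,
1998.

\bibitem{mccord} M.~C.~McCord, \emph{Singular homology groups and homotopy
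groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966).

\bibitem{otal} J.-P.~Otal, \emph{Courants g\'eod\'esiques et produits
libres}, Th\`ese d'\'Etat, Universit\'e Paris-Sud, 1988.

\bibitem{penner:harer} R.~C.~Penner with J.~L.~Harer, \emph{Combinatorics of
train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton University Press,
1992.

\bibitem{schlenker} J.-M.~Schlenker, \emph{Hyperbolic manifolds with convex
boundary}, Invent. Math. \textbf{163} (2006).

\bibitem{stallings} J.~Stallings, \emph{The piecewise-linear structure of
Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962).

\bibitem{waldhausen} F.~Waldhausen, \emph{On irreducible 3-manifolds which
are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\bibitem{wolf} M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J.
Differential Geom. \textbf{29} (1989).

\end{thebibliography}

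\end{document}
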